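\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tang}{tang}

\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Quest}{Questions}
\numberwithin{equation}{section}

\begin{document}

\title[On the degrees of iterated curves in the projective plane]{On the degrees of iterated curves in the projective plane: an algebraic case of Arnold's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that under an endomorphism of the projective plane which is not postcritically finite and preserves no pencil, the degrees of the iterated images of a curve either stay bounded or grow at the maximal exponential rate. We deduce that for these maps Arnold's conjecture on local intersection multiplicities, which is false in general, holds as soon as the iterated curve is algebraic. We also answer Gignac's question on algebraic curves in Cantor bouquets.
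\end{abstract}

\maketitle

\section*{Introduction}

Let $f\colon\PP^2\to\PP^2$ be a holomorphic endomorphism of degree $d\geq2$, and let $X$ be an irreducible algebraic curve. The cycle $f^n_*X$ has degree $d^n\deg X$. The curve $f^n(X)$ may have much smaller degree, because $f^n$ can fold $X$ many times onto its image. This article is about the question: \emph{how fast does $\deg f^n(X)$ grow?} Saleh and Yap \cite[Question 1.14]{SaY} raised it for endomorphisms of projective surfaces, and answered it for products of two polynomials on $\PP^1\times\PP^1$ by means of B\"ottcher coordinates.

The question is closely tied to a local one. Arnold conjectured that for a finite holomorphic germ $f$ of $(\C^2,0)$ and curve germs $C$ and $D$, the local intersection multiplicities $C\cdot f^n(D)$ grow at most exponentially when they are finite \cite{Arn93}, \cite[Problem 1994-49]{Arn04}. This is true unless $f$ is superattracting, that is, unless $f'(0)$ is nilpotent; see \cite{Arn93,SeY,Rug} and \cite[\S5]{Gig}. Gignac \cite{Gig} disproved it for $f(x,y)=(x^2-y^4,y^4)$, using a \emph{Cantor bouquet} of smooth curves $C_s$, $s\in\{0,1\}^\N$, on which $f$ acts as the shift. He asked which of the $C_s$ are algebraic, and in particular whether this can happen when $s$ is not eventually periodic. The iterates of $f$ have exponentially large degree on each curve of a bouquet, so an algebraic one would be heavily folded.

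We will show that such folding is very rigid. An \emph{invariant pencil} is a nonconstant rational map $\pi\colon\PP^2\dashrightarrow\PP^1$ such that $\pi\circ f=g\circ\pi$ for some rational function $g$. A point or an irreducible curve is \emph{wandering} if its orbit is infinite, and \emph{totally periodic} if it is its own full preimage under some iterate. Our hypothesis is the following.
\begin{itemize}
\item[$(*)$] Some irreducible component $R$ of the critical set of $f$ is either wandering, or periodic but not totally periodic, and no invariant pencil is constant on $R$.
\end{itemize}
It holds whenever $f$ is not postcritically finite and has no invariant pencil. By \cite{GTV} and \cite{DJ}, these two exceptional classes lie in proper algebraic subsets of the space of endomorphisms of degree $d$.

\begin{letthm}\label{thmA}
Let $f$ be an endomorphism of $\PP^2$ of degree $d\geq 2$ satisfying $(*)$, and let $X$ be any irreducible curve. Then either $\deg f^n(X)$ is bounded, or the map $f\colon f^n(X)\to f^{n+1}(X)$ is birational for all $n$ outside a set of Banach density zero. In the second case,
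\[\lim_{n\to\infty}\big(\deg f^n(X)\big)^{1/n}=d.\]
\end{letthm}

Intermediate growth does occur on other surfaces, for instance for the diagonal of $\PP^1\times\PP^1$ under $(x^2,y^4)$. Our second theorem applies Theorem~\ref{thmA} to Arnold's problem. We count images with multiplicity, which can only increase the intersection numbers.

\begin{letthm}\label{thmB}
Let $f$ be as in Theorem~\ref{thmA}, and let $o$ be a superattracting fixed point of $f$. Let $D$ be a branch at $o$ of an algebraic curve, and let $C$ be any holomorphic or formal curve germ at $o$. If the numbers $\mu(n):=C\cdot f^n_*D$ are all finite, then $\mu(n)=O(d^{3n})$.
\end{letthm}

When $C$ is algebraic too, an exponential bound is immediate from B\'ezout's theorem. The content of Theorem~\ref{thmB} is that $C$ is arbitrary: no transcendental curve can be approximated superexponentially well by the orbit of an algebraic one.

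Dujardin, Favre and Ruggiero \cite{DFR} extended Gignac's construction to all germs
\begin{equation}\label{form}\tag{$\dagger$}
f(z,w)=\big(z^a,\ w^c+zh(z,w)\big),\qquad 2\leq c<a,\quad h(0,0)=0.
\end{equation}
Call a branch $D\neq\{z=0\}$ \emph{super-stable} if the ratio of $f^n(D)\cdot\{w=0\}$ to $f^n(D)\cdot\{z=0\}$ does not tend to $0$. The super-stable branches form the bouquet. For these germs we can drop $(*)$.

\begin{letthm}\label{thmC}
\begin{enumerate}
\item[1.] None of Gignac's curves $C_s$ is a branch of an algebraic curve.
\item[2.] Let $f$ be any endomorphism of $\PP^2$ that has the form \eqref{form} in local coordinates at a fixed point, and suppose that no critical branch is super-stable. Then every algebraic super-stable branch is preperiodic. For every algebraic branch $D$ and every curve germ $C$, the sequence $\mu(n)=C\cdot f^n_*D$, if finite, eventually satisfies an integral linear recursion relation.
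\end{enumerate}
\end{letthm}

Here is the idea behind Theorem~\ref{thmA}. If a curve crosses the critical set, its image is tangent to a postcritical curve. We show that along the orbit of $X$ almost all tangencies arise in this way. Two points of $f^n(X)$ that are later folded together have the same image branch, so if one of them is heading for the critical set, the other must be too. This makes certain rational functions take the same values at the two points, and these functions produce an invariant pencil.

The bound on tangencies comes from an auxiliary symmetric differential, as in Bogomolov's work \cite{Bog}; counting tangencies by lifting to the space of directions is also the method of \cite{ESZ}. The bound for multiplicities at a point is a geometric analogue of Matsuzawa's bound for greatest common divisors along orbits \cite{Mat}, which requires a strict inequality that fails for endomorphisms of $\PP^2$. To reach this borderline case we treat many iterates at once, and this is the source of the exceptional set of times. Stabilizers of subvarieties of tori are also used to produce pencils by Sun and Zhao \cite{SZ}, in their study of postcritically finite maps.

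We fix notation in \S1, bound the tangencies in \S2, and compare folded points in \S3. The three theorems are proved in \S\S4--6. Theorems~\ref{thmA} and~\ref{thmB} remain open for the maps that fail $(*)$.

\section{Folded curves and negligible sets of times}

Write $X_n=f^n(X)$ and $e_n=\deg X_n$, and let $\varphi_n\colon\Gamma_n\to X_n$ be the normalization. The iterate $f^k$ induces a map $G_{n,k}\colon\Gamma_n\to\Gamma_{n+k}$, whose degree $\Delta_{n,k}$ satisfies
\begin{equation}\label{deg}
\Delta_{n,k}\,e_{n+k}=d^ke_n,\qquad 1\leq\Delta_{n,k}\leq d^{2k}.
\end{equation}
The genus of $\Gamma_n$ is at most the genus $g_0$ of $\Gamma_0$. By the Riemann--Hurwitz formula, $G_{n,k}$ therefore has at most $2g_0+2d^{2k}$ ramification points.

We say that $X$ is \emph{folded} if $e_n$ is unbounded and the set $S=\{n:\Delta_{n,1}>1\}$ has positive upper Banach density. From here through Proposition~\ref{pencil}, we assume that $X$ is folded. The curves $X_n$ are then pairwise distinct. So any fixed finite collection of curves can be avoided by discarding finitely many $n$, and we do this without comment.

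\begin{lem}\label{windows}
There are $\theta>0$ and intervals $I_m\subset\N$ such that $|I_m|\to\infty$, $\min_{n\in I_m}e_n\to\infty$, and $|S\cap I_m|\geq\theta|I_m|$.
\end{lem}
\begin{proof}
If $e_n\to\infty$, take long intervals in which $S$ has density at least $2\theta$, and delete from each an initial segment of relative length $\theta$. Otherwise $e_n\leq d^m$ infinitely often, for every large $m$. Choose $n$ with $e_n\geq d^{2m}$, let $n'>n$ be the first time with $e_{n'}\leq d^m$, and put $I_m=[n,n')$. By \eqref{deg}, $|I_m|\geq m$ and $\Delta_{n,n'-n}\geq d^{n'-n}$. Since each $\Delta_{j,1}$ is at most $d^2$, at least half of $I_m$ lies in $S$.
\end{proof}

Fix such intervals. A set $T\subset\N$ is \emph{negligible} if $|T\cap I_m|/|I_m|\to0$. Translates and finite unions of negligible sets are negligible, and so is $\{n:e_n\leq M\}$ for each $M$. A sequence $v_n\geq0$ is \emph{small} if $\{n:v_n>\varepsilon e_n\}$ is negligible for every $\varepsilon>0$. Sums and multiples of small sequences are small, and by \eqref{deg} so are their shifts.

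\begin{lem}\label{average}
\begin{enumerate}
\item[1.] If $T$ is not negligible, then neither is $T\cap(T-j)$ for some $j\geq1$.
\item[2.] Let $u_n\geq0$ be bounded. Suppose that for every $\varepsilon>0$ there are $q,J\geq1$ such that $\frac1J\sum_{i=1}^Ju_{n+iq}\leq\varepsilon$ for all $n$ outside a negligible set. Then $u_ne_n$ is small.
\end{enumerate}
\end{lem}
\begin{proof}
For 1., pass to a subsequence of the $I_m$ along which the density of $T$ tends to some $\alpha>0$. More than $1/\alpha$ translates of $T$ cannot have pairwise negligible intersections. For 2., averaging the hypothesis over $I_m$ shows that the mean of $u_n$ on $I_m$ tends to $0$.
\end{proof}

Let $\mc E$ be the set of totally periodic points of $f$. It satisfies $f^{-1}(\mc E)=\mc E$, and it is finite because $f$ has only finitely many totally invariant analytic sets \cite{DS}. A point $t\in\Gamma_n$ is \emph{exceptional} if $\varphi_n(t)\in\mc E$. For a divisor or an ideal on $\PP^2$, we write $\ord_t$ for the order at $t$ of its pullback by $\varphi_n$. An irreducible curve is \emph{postcritical} if it equals $f^j(R)$ for some critical curve $R$ and some $j\geq1$.

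\section{Transversality along the orbit}

In this section we show that $X_n$ usually meets a fixed curve transversally at almost all of their intersection points. We begin with multiplicities at a single point.

\begin{prop}\label{points}
For every point $a\notin\mc E$, the sequence $\mult_aX_n$ is small.
\end{prop}
\begin{proof}
Put $u_n=e_n^{-1}\mult_aX_n\leq1$. Let $m_p$ be the multiplicity of $X_n$ at a point $p$, possibly infinitely near. For $W\subset\PP^2$, let $\sigma_n(W)^2$ be the sum of $(m_p-1)^2$ over the points $p$ of $X_n$ lying over $W$. The genus formula gives $\sigma_n(\PP^2)\leq e_n$.

Let $W\subset f^{-j}(a)$, and let $c_p$ be the multiplicities of the ideal $f^{j*}\mf m_a$ at its base points over $W$. By Noether's formula \cite{Cas},
\[\sum_{\varphi_n(t)\in W}\ord_tf^{j*}\mf m_a=\sum_pc_pm_p,\qquad \sum_pc_p^2=\sum_{x\in W}\deg_xf^j,\]
where $\deg_x$ is the local degree. The Cauchy--Schwarz inequality gives
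\begin{equation}\label{CS}
\sum_{\varphi_n(t)\in W}\ord_tf^{j*}\mf m_a\leq\Big(\sum_{x\in W}\deg_xf^j\Big)^{1/2}\sigma_n(W)+O_j(1).
\end{equation}
For $W=f^{-j}(a)$, the left side equals $\Delta_{n,j}\mult_aX_{n+j}=d^je_nu_{n+j}$.

If $a$ is not periodic, put $q=1$, $\eta=0$ and $W_j=f^{-j}(a)$. If $a$ is periodic, let $q$ be a multiple of its period, and put $\eta=d^{-2q}\deg_af^q$ and $W_j=f^{-j}(a)\smallsetminus f^{-(j-q)}(a)$. Since $a\notin\mc E$, we can make $\eta$ as small as we like by increasing $q$. In both cases the sets $W_q,W_{2q},\dots$ are disjoint, and the local degrees of $f^j$ on $f^{-j}(a)\smallsetminus W_j$ add up to $\eta d^{2j}$. Applying \eqref{CS} to $W_j$ and to its complement in $f^{-j}(a)$, we get
\[u_{n+j}\leq\sqrt\eta+\sigma_n(W_j)/e_n+O_j(1/e_n)\qquad(j=q,2q,\dots).\]
Since $\sum_j\sigma_n(W_j)^2\leq e_n^2$, it follows that $\frac1J\sum_{i=1}^Ju_{n+iq}\leq\sqrt\eta+J^{-1/2}+O_{q,J}(1/e_n)$. We conclude by Lemma~\ref{average}.
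\end{proof}

For a reduced curve $A$, set
\[\tang_n(A)=\sum_{t\in\Gamma_n\text{ not exceptional}}(\ord_tA-1)_+.\]
The next lemma bounds the tangencies with many curves at once. Its point is that the right side of \eqref{sieve} grows like $\sqrt J$ rather than $J$.

\begin{lem}\label{aux}
Let $A_1,\dots,A_J$ be reduced curves of degrees $b_1,\dots,b_J$. Whenever $e_n$ is large enough,
\begin{equation}\label{sieve}
\sum_{t\in\Gamma_n}\max_i\frac{(\ord_tA_i-1)_+}{b_i}\leq2\sqrt J\,(3e_n+2g_0).
\end{equation}
\end{lem}
\begin{proof}
Let $\mc F=\{(x,\ell):x\cdot\ell=0\}\subset\PP^2\times\PP^2$ be the threefold of pointed lines. The space $H^0(\mc F,\mc O(m,m))$ has dimension $(m+1)^3$.

Consider a reduced curve $\{\alpha=0\}$ of degree $b$. For a general $\lambda\in\C^3$, put $s=\lambda\cdot(\nabla\alpha(x)\times\ell)$, a section of $\mc O(b-1,1)$. If $x$ is a smooth point of the curve and $\ell$ is a line through $x$ other than the tangent, then $\nabla\alpha(x)\times\ell$ is a nonzero multiple of $x$. Hence the ideal $\mc I=(\alpha,s)$ defines a complete intersection curve $Z\subset\mc F$. Its degree with respect to $\mc O(1,1)$ is $b(b+1)\leq2b^2$.

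The sheaf $\mc O/\mc I^N$ has a filtration by $N(N+1)/2$ line bundles on $Z$, each dual to a globally generated one. As $Z$ has no embedded points, each of them embeds in $\mc O_Z$. So lying in $\mc I^N$ imposes on a section of $\mc O(m,m)$ at most
\[\tfrac12N(N+1)\,h^0(Z,\mc O(m,m))\leq\tfrac12N(N+1)\big(2b^2m+O(1)\big)\]
linear conditions. Apply this to each $A_i$, with its ideal $\mc I_i$ and with $N_i=\lfloor m/(b_i\sqrt{2J})\rfloor$. The total number of conditions is at most $m^3/2+O(m^2)$. We may thus fix a large $m$ and a nonzero section $P$ of $\mc O(m,m)$ that lies in every $\mc I_i^{N_i}$, with $m/(2b_i\sqrt J)\leq N_i\leq m$.

The plane curves whose tangent lift lies in $\{P=0\}$ have bounded degree. Indeed, a component of $\{P=0\}$ either projects onto a curve, or carries a foliation for which these lifts are invariant. By Jouanolou's theorem \cite{Jou}, a foliation on a projective surface has either finitely many invariant algebraic curves or a rational first integral.

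Let $\varphi$ be a local lift of $\varphi_n$ to $\C^3\smallsetminus\{0\}$. When $e_n$ is large, $P(\varphi,\varphi\times\varphi')$ therefore defines a nonzero section of $(\varphi_n^*\mc O(3)\otimes K_{\Gamma_n})^{\otimes m}$, so it has at most $m(3e_n+2g_0)$ zeros. By Euler's identity,
\[s(\varphi,\varphi\times\varphi')=(\lambda\cdot\varphi)\,(\alpha\circ\varphi)'-b\,(\lambda\cdot\varphi')\,(\alpha\circ\varphi),\]
which vanishes at $t$ to order at least $\ord_t\alpha-1$. If $\varphi\times\varphi'$ vanishes to order $\kappa$ at $t$, we deduce that for each $i$,
\[\ord_tP(\varphi,\varphi\times\varphi')\geq m\kappa+N_i(\ord_tA_i-1-\kappa)\geq N_i(\ord_tA_i-1).\]
Summing over $t$ gives \eqref{sieve}.
\end{proof}

\begin{prop}\label{transversal}
If $A$ is a reduced curve with no periodic or postcritical component, then $\tang_n(A)$ is small.
\end{prop}
\begin{proof}
The divisors $f^{j*}A$ are reduced, because no component of $A$ is postcritical. Because none is periodic, there are only finitely many $j$ for which $f^j$ maps a component of $A$ onto a component of $A$. Choose $q$ larger than all of them. Then the curves $A_i=f^{iq*}A$, for $1\leq i\leq J$, have degrees $b_i=d^{iq}\deg A$ and no common components.

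Let $Z$ be the finite set of points lying on at least two of the $A_i$. For $a\in Z$, the local equations of two of these curves generate an ideal containing a fixed power $\mf m_a^K$. So if $\varphi_n(t)=a$, all the numbers $\ord_tA_i$ but the largest are at most $K\ord_t\mf m_a$. Lemma~\ref{aux} now gives
\[\sum_{i=1}^J\frac{\tang_n(A_i)}{b_i}\leq2\sqrt J\,(3e_n+2g_0)+JK\sum_{a\in Z\smallsetminus\mc E}\mult_aX_n,\]
and the last term is small by Proposition~\ref{points}.

Pulling back by $G_{n,iq}$ shows that $\tang_n(A_i)\geq\Delta_{n,iq}\tang_{n+iq}(A)$. Put $u_n=\tang_n(A)/e_n\leq\deg A$. By \eqref{deg}, $u_{n+iq}\leq\deg A\cdot\tang_n(A_i)/(b_ie_n)$. Hence $\frac1J\sum_iu_{n+iq}\leq7\deg A/\sqrt J$ outside a negligible set, and Lemma~\ref{average} applies.
\end{proof}

\section{Ramification and shared curves}

In this section and the next, $R$ is a critical curve that is either wandering, or periodic but not totally periodic. We first use it to construct a curve $B$ that can be recognized by the ramification of the iterates along it.

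\begin{lem}\label{marker}
There is a nonempty reduced curve $B$, with no periodic or postcritical component, such that the following hold for all large $k$.
\begin{enumerate}
\item[1.] The curve $E_k=f^k(B)$ is irreducible and belongs to the forward orbit of $R$.
\item[2.] For some $r\geq 1$, the components of multiplicity $r$ in $f^{k*}E_k$ are exactly those of $B$.
\item[3.] Every periodic or postcritical component of $f^{k*}E_k$ has multiplicity greater than $r$.
\end{enumerate}
\end{lem}
\begin{proof}
For an irreducible curve $E$, let $r_k(E)$ be its multiplicity in $f^{k*}(f^k(E))$. Then $r_k(E)=\prod_{i<k}r_1(f^i(E))$, and $r_1(E)>1$ exactly when $E$ is critical. Write $E\sim E'$ if $f^k(E)=f^k(E')$ and $r_k(E)=r_k(E')$ for some $k$, and hence for all larger $k$. We will take for $B$ the union of the class of a suitable iterated preimage $E$ of $R$. Properties 1.\ and 2.\ then hold as soon as this class is finite. Let $\mc G$ be the set of irreducible curves whose forward orbit meets that of $R$.

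Suppose that $R$ is wandering. Give $E'\in\mc G$ the \emph{level} $i-j$ if $f^i(E')=f^j(R)$. This is well defined, and $f$ lowers it by one. Choose $l$ larger than the level of every critical curve in $\mc G$, and let $E$ be a component of $f^{-l}(R)$. No curve of level $l$ is periodic or postcritical, and all components of $f^{k*}(f^k(E))$ have level $l$. If $E'\sim E$, then $r_k(E')>1$ for large $k$. So $E'$ is mapped onto a critical curve of $\mc G$, after a number of steps determined by the levels. The class of $E$ is therefore finite.

Suppose that $R$ has period $p$, and put $\rho=r_p(R)^{1/p}>1$. For $E'\in\mc G$, let $s(E')$ be the time at which it enters the cycle of $R$. Before that time it visits each critical curve at most once. Hence there is a constant $K$ such that
\[K^{-1}\rho^{\,k-s(E')}\leq r_k(E')\leq K\rho^{\,k-s(E')}\qquad(E'\in\mc G,\ k\geq s(E')).\]
Thus $s$ is bounded on each class, and the classes are finite. Only finitely many curves of $\mc G$ are periodic or postcritical. Since $R$ is not totally periodic, $s$ is unbounded on $\mc G$. If we choose $E$ with $s(E)$ large enough, then $r_k(E)<r_k(E')$ for all large $k$ and all periodic or postcritical $E'\in\mc G$.
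\end{proof}

Let $\mc S_{n,k}$ be the set of normalizations $\Sigma$ of the irreducible components of
\[\{(u,u')\in\Gamma_n\times\Gamma_n:G_{n,k}(u)=G_{n,k}(u')\}.\]
Each $\Sigma$ has two projections $\tau,\tau'\colon\Sigma\to\Gamma_n$, of degree at most $d^{2k}$. We have $\mc S_{n,k}\subset\mc S_{n,k+1}$, and $G_{n,1}\times G_{n,1}$ maps each $\Sigma\in\mc S_{n,k}$ onto some $\Sigma^+\in\mc S_{n+1,k}$. Consider the divisor
\[\delta(\Sigma)=\tau^*\varphi_n^*B-\tau'^*\varphi_n^*B,\]
and let $\|\delta(\Sigma)\|$ be the sum of the absolute values of its coefficients.

\begin{prop}\label{sharing}
For every $k$, the sequence $\max_{\Sigma\in\mc S_{n,k}}\|\delta(\Sigma)\|$ is small.
\end{prop}
\begin{proof}
We may assume that $k$ is large. Write $f^{-k}(E_k)=A\cup A'$, where $A'$ is the union of the periodic or postcritical components and $A\supset B$ is the union of the others. Let $G=G_{n,k}$. Call a point $u\in\Gamma_n$ \emph{bad} if it is not exceptional and one of the following holds: $G$ is ramified at $u$, or $\ord_uA\geq2$, or $\varphi_n(u)\in A\cap A'$. By Propositions~\ref{points} and~\ref{transversal}, the number $N_n$ of bad points is small. So is $\sum_{u\text{ bad}}\ord_uB$, which is at most $N_n+\tang_n(A)$.

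Let $\sigma\in\Sigma$, $u=\tau(\sigma)$ and $u'=\tau'(\sigma)$. We claim that for large $n$, the divisor $\delta(\Sigma)$ has coefficient zero at $\sigma$ unless $u$ or $u'$ is bad.

If one of $u,u'$ is exceptional, so is the other. The number of exceptional points of $\Gamma_n$ does not increase with $n$, so for large $n$ the map $G$ is injective on them. Then $u=u'$. Since $G\circ\tau=G\circ\tau'$, the maps $\tau$ and $\tau'$ have the same local degree at $\sigma$, and the claim follows in this case.

Suppose that neither point is exceptional or bad. Then $\tau$ and $\tau'$ are unramified at $\sigma$, and
\[\ord_uf^{k*}E_k=\ord_{G(u)}E_k=\ord_{u'}f^{k*}E_k.\]
If $\varphi_n(u)\in B$, then $\ord_uB=\ord_uA=1$ and $\varphi_n(u)\notin A'$, so this common order is $r$. By part 3.\ of Lemma~\ref{marker}, $\varphi_n(u')$ lies on $A$ and not on $A'$. As $\ord_{u'}A=1$, it lies on a single component of $A$, whose multiplicity must be $r$. By part 2., $\ord_{u'}B=1$. The roles of $u$ and $u'$ are symmetric, which proves the claim.

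At a point that is neither exceptional nor bad, $B$ has order at most $1$. Since $\tau$ and $\tau'$ have bounded degree, it follows that $\|\delta(\Sigma)\|=O_k\big(N_n+\sum_{u\text{ bad}}\ord_uB\big)$.
\end{proof}

\section{Invariant pencils and the proof of Theorem A}

Let $\beta$ be a rational function on $\PP^2$ with divisor $f^*B-dB$. Let $\mc Y_k$ be the finite set of irreducible components of
\[\{(x,x')\in\PP^2\times\PP^2:f^k(x)=f^k(x')\}.\]
Since $f^k$ is finite and flat, each $Y\in\mc Y_k$ is a surface with two finite surjective projections $p,p'\colon Y\to\PP^2$. Each $\Sigma\in\mc S_{n,k}$ is mapped by $\varphi_n\times\varphi_n$ into some $Y\in\mc Y_k$. We call $Y$ \emph{frequent} if it receives a curve of $\mc S_{n,k}$ for a set of $n$ that is not negligible. If $Y$ is frequent, then so is $(f\times f)(Y)\in\mc Y_k$.

\begin{prop}\label{constant}
If $Y$ is frequent, then the function $\psi=(\beta\circ p)/(\beta\circ p')$ is constant on $Y$.
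\end{prop}
\begin{proof}
Let $T$ be the set of $n$ for which some $\Sigma_n\in\mc S_{n,k}$ maps into $Y$. The divisor of $\psi$ on $\Sigma_n$ is the pullback of $\delta(\Sigma_n^+)$ minus $d\,\delta(\Sigma_n)$. By Proposition~\ref{sharing}, the degree $v_n$ of $\psi$ on $\Sigma_n$ is small; here we set $v_n=0$ for $n\notin T$. By Lemma~\ref{average}, there are $j\geq1$ and an infinite sequence of integers $n\in T\cap(T-j)$ along which
\begin{equation}\label{seq}
e_n\to\infty,\qquad(v_n+v_{n+j})/e_n\to0.
\end{equation}

Suppose that $\psi$ is not constant. The images under $p$ of the components of its general fibers form an irreducible one-parameter family of curves. Let $Q$ be the normalization of the closure of this family in the Chow variety, and let $Z=\{(x,L):x\in L\}\subset\PP^2\times Q$. There is a natural dominant rational map $Y\dashrightarrow Z$. We will show that $f^j$ preserves this family, and that $X_n$ must then belong to it.

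For $n$ as in \eqref{seq}, choose a component of the fiber product of $\Sigma_n$ and $\Sigma_{n+j}$ over $\Gamma_{n+j}$, taken with respect to $G_{n,j}\circ\tau$ and $\tau$. It has bounded degree over both curves, and it maps to
\[\{(y_1,y_2)\in Y\times Y:f^j(p(y_1))=p(y_2)\}.\]
Infinitely many of these curves lie in one irreducible component $W$, which is a surface finite over $\PP^2$. If $\psi(y_1)$ and $\psi(y_2)$ were algebraically independent on $W$, the coordinates of $p(y_1)$ would be algebraic over them. Restricting the resulting equations to our curves would give $e_n=O(v_n+v_{n+j})$, contrary to \eqref{seq}. So the general fibers of these two functions have the same components. This means that $f^j$ maps a general member $L$ of the family onto a member $g(L)$, for some nonconstant morphism $g\colon Q\to Q$.

Let $F\colon Z\dashrightarrow Z$ be the map $(x,L)\mapsto(f^j(x),g(L))$. For a general $x$, the map $f^j$ is invertible near $x$, and the members through $f^j(x)$ are smooth at that point. Hence $F$ is injective, and therefore bijective, from the fiber of $Z$ over $x$ to the fiber over $f^j(x)$. This has two consequences. First, for a general $L$ the divisor $f^{j*}L$ is the sum of the members in $g^{-1}(L)$, so $\deg g=d^j$. Second, for all large $n$, every irreducible curve of $Z$ over $X_{n+j}$ is the image under $F$ of a curve over $X_n$.

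Define the \emph{slope} of a curve $\Lambda\subset Z$ over $X_n$ as the degree of $\Lambda\to Q$ divided by the degree of $\mc O_{\PP^2}(1)$ on $\Lambda$. Since $\deg g=d^j$, the map $F$ preserves slopes. So the curves over all the $X_n$ have only finitely many slopes. On the other hand, $\psi$ and the map $Y\dashrightarrow Q$ factor through a common curve, so the image of $\Sigma_n$ in $Z$ has slope $O(v_n/e_n)$. Along the sequence \eqref{seq}, this slope must eventually be $0$. Then $X_n$ is contained in a member of the family, which contradicts $e_n\to\infty$.
\end{proof}

\begin{prop}\label{pencil}
Suppose that $X$ is folded, and that $R$ is a critical curve which is wandering, or periodic but not totally periodic. Then there is an invariant pencil $\pi$ that is constant on $R$. Moreover, there is a nonconstant function $\pi_0\in\C(\pi)$ such that, for each $k$, the map $\pi_0\circ\varphi_n$ factors through $G_{n,k}$ for all $n$ outside a negligible set.
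\end{prop}
\begin{proof}
Let $V\subset(\C^*)^3$ be the closure of the image of $\Phi=(\beta,\beta\circ f,\beta\circ f^2)$. Since $\dim V\leq2$, the group of translations preserving $V$ is a proper algebraic subgroup of $(\C^*)^3$. It therefore lies in the kernel of a nontrivial character $\chi$. Put
\[\pi_0=\chi\circ\Phi=\beta^{n_0}(\beta\circ f)^{n_1}(\beta\circ f^2)^{n_2}.\]

This function is not constant. To see it, let $i$ be the largest index with $n_i\neq0$. As $B$ has no periodic component, it has a component $B_0$ that is not the image of a component of $B$ under a positive iterate. Let $E$ be a component of $f^{-(i+1)}(B_0)$. It is not contained in $f^{-l}(B)$ for any $l\leq i$, so it is a zero or a pole of $\pi_0$.

Let $Y$ be frequent. Applying Proposition~\ref{constant} to $Y$ and to its images under $f\times f$, we find $\zeta\in(\C^*)^3$ with $\Phi\circ p=\zeta\cdot(\Phi\circ p')$. Then $\zeta V=V$, so $\chi(\zeta)=1$ and $\pi_0\circ p=\pi_0\circ p'$. Since $(f\times f)(Y)$ is frequent, the same identity holds for $\pi_0\circ f$. For fixed $k$ and all $n$ outside a negligible set, every curve of $\mc S_{n,k}$ maps into a frequent surface. For these $n$, both $\pi_0\circ\varphi_n$ and $\pi_0\circ f\circ\varphi_n$ are constant on the fibers of $G_{n,k}$, and so they factor through it.

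By Lemma~\ref{windows}, the set of $n$ for which $[n,n+k)$ contains at least $\theta k/2$ elements of $S$ is not negligible. For these $n$ we have $\Delta_{n,k}\geq2^{\theta k/2}$. If $(\pi_0,\pi_0\circ f)$ were generically finite, its degree would bound the degree of its restriction to $X_n$ for large $n$. It would then bound $2^{\theta k/2}$ for every $k$, which is absurd. So $\pi_0$ and $\pi_0\circ f$ are algebraically dependent.

The algebraic closure of $\C(\pi_0)$ in $\C(\PP^2)$ is thus stable under $f^*$. By L\"uroth's theorem it has the form $\C(\pi)$, and $\pi$ is an invariant pencil. The map $\pi$ is constant on an irreducible curve if and only if it is constant on the image of that curve. It is constant on $E$, and the orbit of $E$ meets that of $R$. Hence it is constant on $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{pencil}, no curve is folded when $(*)$ holds. So if $e_n$ is unbounded, then $S$ has Banach density zero. In that case $\log\Delta_{0,n}=o(n)$, and $e_n^{1/n}\to d$ by \eqref{deg}.
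\end{proof}

\section{Local intersection multiplicities and the proof of Theorem B}

In this section and the next, $D$ is a branch at a fixed point $o$ of an irreducible algebraic curve $X$, and $D_n=f^n(D)$. Let $t_n\in\Gamma_n$ be the point corresponding to $D_n$, and let $\rho_{n,k}\leq\Delta_{n,k}$ be the local degree of $G_{n,k}$ at $t_n$. Then $f^n_*D=\rho_{0,n}D_n$. We write $m(\cdot)$ for the multiplicity of a branch at $o$.

We will use the following consequence of B\'ezout's theorem and the genus formula: two distinct branches of irreducible curves of degree at most $e$ have intersection multiplicity at most $e^2$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $C$ is irreducible. By \eqref{deg},
\begin{equation}\label{upper}
\rho_{0,n}\,m(D_n)\leq\Delta_{0,n}e_n=d^ne_0.
\end{equation}

Suppose first that $e_n\leq e$ for all $n$. For branches $D'$ and $D''$, the ultrametric inequality \cite{FJ} reads
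\[\frac{D'\cdot D''}{m(D')m(D'')}\geq\min\Big\{\frac{C\cdot D'}{m(C)m(D')},\ \frac{C\cdot D''}{m(C)m(D'')}\Big\}.\]
So at most one of the distinct branches in the orbit of $D$ has $C\cdot D_n>e^2m(C)m(D_n)$. Hence $C\cdot D_n$ is bounded, and $\mu(n)=O(d^n)$.

Suppose now that $e_n$ is unbounded. Since $o$ is superattracting, $f^{2*}\mf m_o\subset\mf m_o^2$, and so $\rho_{0,n}m(D_n)\geq2^{\lfloor n/2\rfloor}$. Theorem~\ref{thmA} gives $\log\rho_{0,n}=o(n)$. Thus $m(D_n)\to\infty$, and in particular $m(D_n)\neq m(C)$ for large $n$.

Say that a branch is \emph{resolved} at an infinitely near point if its strict transform there is smooth and crosses the exceptional locus transversally at a smooth point. The multiplicity of the branch at $o$ is then the order of $\mf m_o$ along that exceptional component. So for large $n$, the branches $C$ and $D_n$ are never resolved at a common point.

By the genus formula, $D_n$ becomes smooth after at most $e_n^2$ blowups. Its contact with each exceptional component is then at most $e_n$, so it is resolved after at most $e_n+1$ further blowups, and it stays resolved afterwards. The branch $C$ is resolved after a fixed number of blowups. Hence $C$ and $D_n$ have $O(e_n^2)$ infinitely near points in common. Noether's formula gives $C\cdot D_n=O(e_n^2\,m(D_n))$. Together with \eqref{upper} and $e_n\leq d^ne_0$, this yields $\mu(n)=O(d^{3n})$.
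\end{proof}

\section{Cantor bouquets and the proof of Theorem C}

We begin with Gignac's example, for which a direct argument is enough. By \cite[\S\S1--2]{Gig}, the curve $C_s$ is the graph $x=u_s(y)$ of a convergent power series in which $y^6$ has a nonzero coefficient. If $\sigma$ is the shift, then
\begin{equation}\label{mahler}
u_{\sigma(s)}(y^4)=u_s(y)^2-y^4.
\end{equation}

\begin{proof}[Proof of part 1.\ of Theorem~\ref{thmC}]
Suppose that $C_s$ is algebraic. Then so are the curves $C_{\sigma^n(s)}$. Let $\Gamma_n$ be the normalization of the projective curve containing $C_{\sigma^n(s)}$. The function $y$ has a simple zero at the point of $\Gamma_n$ corresponding to this branch. The induced map $G_n\colon\Gamma_n\to\Gamma_{n+1}$ satisfies $y\circ G_n=y^4$, so it has degree at least $4$.

Let $\chi_n\leq0$ be the Euler characteristic of the complement in $\Gamma_n$ of the zeros and poles of $y$. The Riemann--Hurwitz formula gives $\chi_n\leq4\chi_{n+1}$, so $\chi_n=0$ for large $n$. Then $y$ has a single zero, which is simple. Thus $u_{\sigma^n(s)}$ is a rational function of $y$.

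By \eqref{mahler}, the number of poles of $u_{\sigma^n(s)}$ in $\C^*$ is divided by $4$ at each step, so there are none. These functions are therefore polynomials, of degree at least $6$. By \eqref{mahler} again their degree is halved at each step, which is impossible.
\end{proof}

For part 2., we recall what is needed from \cite[Theorems 2 and 3]{DFR}. After a formal change of coordinates, a germ \eqref{form} acts on the Berkovich line over $\C((z))$. The super-stable branches are the rigid points of an invariant compact set, all of whose points are of type 1. Consequently, any infinite set of super-stable branches contains pairs with arbitrarily large intersection multiplicity. Moreover, if no critical branch is super-stable, there is a constant $M$ such that $D\cdot\{z=0\}\leq M$ for every super-stable branch $D$.

\begin{proof}[Proof of part 2.\ of Theorem~\ref{thmC}]
Let $D$ be algebraic and super-stable, and put $m_n=D_n\cdot\{z=0\}\leq M$. Since $z\circ f=z^a$,
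\begin{equation}\label{rho}
\rho_{n,k}=a^km_n/m_{n+k}\geq a^k/M.
\end{equation}
We claim that $e_n$ is bounded. The branch $\{z=0\}$ lies in a critical curve $R$. This curve is fixed by $f$ and has multiplicity $a$ in $f^*R$, so $a\leq d$. If $a=d$, the claim follows from \eqref{deg} and \eqref{rho}.

Suppose that $a<d$ and that $e_n$ is unbounded. Then $R$ is not totally periodic, and $X$ is folded by \eqref{rho}. Let $\pi$ and $\pi_0$ be as in Proposition~\ref{pencil}, with $\pi\circ f=g\circ\pi$. The map $\pi$ is not constant on $X$, since otherwise $e_n$ would be bounded.

Write $\pi=[P_0:P_1]$ and $g=[g_0:g_1]$ with coprime forms. The pairs $(P_0\circ f,P_1\circ f)$ and $(g_0(P_0,P_1),g_1(P_0,P_1))$ are both coprime and define the same map, so they are proportional. Hence the base points of $\pi$ form a totally invariant finite set. The local degree of $f$ at $o$ is $ac<d^2$, so $o$ is not one of them.

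Let $u$ be the pullback by $\pi$ of a local coordinate centered at $\pi(o)$. Then $u\circ f$ is a unit times $u^\gamma$, where $\gamma$ is the local degree of $g$ at $\pi(o)$. If $u$ vanishes on $\{z=0\}$, comparing orders along this curve gives $\gamma=a$. If not, restricting to this curve gives $\gamma=c$. In either case $\gamma\leq a$, and by \eqref{rho} the local degree of $\pi\circ\varphi_n$ at $t_n$ is
\[\gamma^n\ord_{t_0}(u)/\rho_{0,n}\leq M\ord_{t_0}(u).\]
So the local degree of $\pi_0\circ\varphi_n$ at $t_n$ is bounded independently of $n$. But for every $k$ there is an $n$ for which this map factors through $G_{n,k}$, whose local degree at $t_n$ is at least $a^k/M$. This contradiction proves the claim.

The distinct branches among the $D_n$ thus have bounded intersection multiplicities with one another. So there are finitely many of them, and $D$ is preperiodic.

It remains to describe $\mu(n)$. If $D$ is super-stable, then $\mu(n)=a^nm_0\,(C\cdot D_n)/m_n$ is $a^n$ times an eventually periodic sequence. If $D=\{z=0\}$, then $\mu(n)=c^n\mu(0)$. Otherwise, let $\alpha_n=a^n\alpha_0$ and $\beta_n$ be the orders of $z\circ f^n$ and $w\circ f^n$ along $D$. Then $\beta_n/\alpha_n\to0$, so $\beta_{n+1}=c\beta_n$ for large $n$. Write an equation of $C$ as $z^iv(z,w)$, where $v(0,w)$ has finite order $l$. Then $\mu(n)=i\alpha_n+l\beta_n$ for large $n$. In all three cases $\mu(n)$ eventually satisfies an integral linear recursion relation.
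\end{proof}

We close with two questions that our method does not settle.

\begin{Quest}
Does Theorem~\ref{thmA} hold for every endomorphism of $\PP^2$? When $\deg f^n(X)$ is unbounded, is $f\colon f^n(X)\to f^{n+1}(X)$ birational for all but finitely many $n$?
\end{Quest}

\begin{thebibliography}{Arn04}

\bibitem[Arn93]{Arn93} V.~I. Arnold, \emph{Bounds for Milnor numbers of intersections in holomorphic dynamical systems}, in Topological methods in modern mathematics, Publish or Perish, 1993, 379--390.

\bibitem[Arn04]{Arn04} V.~I. Arnold, \emph{Arnold's problems}, Springer, 2004.

\bibitem[Bog77]{Bog} F.~A. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR 236 (1977), 1041--1044.

\bibitem[Cas00]{Cas} E.~Casas-Alvero, \emph{Singularities of plane curves}, Cambridge University Press, 2000.

\bibitem[DJ08]{DJ} M.~Dabija and M.~Jonsson, \emph{Endomorphisms of the plane preserving a pencil of curves}, Internat. J. Math. 19 (2008), 217--221.

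\bibitem[DS10]{DS} T.-C. Dinh and N.~Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math. 1998, Springer, 2010, 165--294.

\bibitem[DFR25]{DFR} R.~Dujardin, C.~Favre and M.~Ruggiero, \emph{Polynomial skew products with small relative degree}, arXiv:2507.09197.

\bibitem[ESZ16]{ESZ} J.~S. Ellenberg, J.~Solymosi and J.~Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Analysis (2016), arXiv:1509.05821.

\bibitem[FJ04]{FJ} C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[GTV23]{GTV} T.~Gauthier, J.~Taflin and G.~Vigny, \emph{Sparsity of postcritically finite maps of $\PP^k$ and beyond: a complex analytic approach}, arXiv:2305.02246.

\bibitem[Gig14]{Gig} W.~Gignac, \emph{On the growth of local intersection multiplicities in holomorphic dynamics: a conjecture of Arnold}, Math. Res. Lett. 21 (2014), 713--731.

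\bibitem[Jou78]{Jou} J.-P. Jouanolou, \emph{Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math. Ann. 232 (1978), 239--245.

\bibitem[Mat25]{Mat} Y.~Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

\bibitem[Rug12]{Rug} M.~Ruggiero, \emph{Rigidification of holomorphic germs with noninvertible differential}, Michigan Math. J. 61 (2012), 161--185.

\bibitem[SY26]{SaY} S.~Saleh and J.~W. Yap, \emph{Degree growth of iterates of curves and likely intersections}, arXiv:2609.20580.

\bibitem[SY14]{SeY} A.~L. Seigal and S.~Yakovenko, \emph{Local dynamics of intersections: V.~I. Arnold's theorem revisited}, Israel J. Math. 201 (2014), 813--833.

\bibitem[SZ26]{SZ} R.~Sun and S.~Zhao, \emph{Postcritically finite endomorphisms I: Kobayashi hyperbolicity and tautness}, arXiv:2610.11817.

\end{thebibliography}

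\end{document}
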